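\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{nle}{Lemma}
\newtheorem{cl}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ph}{\bar\phi}

\begin{document}

\title{The complete list of transformation formulas\\ in Quantum Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belkale's transformation formulas say that the Gromov--Witten numbers of $G/P$ are invariant under the center of $G$. We determine all formulas of this kind, for every simple $G$ and every parabolic $P$. They are generated by the center, by diagram automorphisms and, in the cominuscule case, by strange duality. In particular there is no such formula attached to a non-minuscule coweight.
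\end{abstract}

\section{Introduction}

Let $G$ be a simple, simply connected complex group. The Gromov--Witten numbers of the varieties $X=G/P$ decide which conjugacy classes in a compact form of $G$ contain elements with product $1$ \cite{AW,Be1,TW}. The center of $G$ acts on this problem, and Belkale \cite{Be} proved that it acts on the Gromov--Witten numbers too. There is a homomorphism $c\mapsto w_c$ from the center to the Weyl group $W$ such that, whenever $c_1\cdots c_s=1$,
\begin{equation}\label{belkale}
\langle\sigma_{w_{c_1}w_1},\dots,\sigma_{w_{c_s}w_s}\rangle_{Z'}=\langle\sigma_{w_1},\dots,\sigma_{w_s}\rangle_Z
\end{equation}
for an explicit degree $Z'$. The nontrivial central elements correspond to the minuscule coweights, so (\ref{belkale}) is empty for $E_8$, $F_4$ and $G_2$. Belkale raised the question of an extension beyond the minuscule case.

Later work has carried (\ref{belkale}) to richer theories. It is related to Seidel's representation \cite{Se}. It holds in equivariant quantum cohomology \cite{CMP2,CP2}, in the quantum $K$-theory of cominuscule varieties \cite{BCP1,BCP2}, and in the equivariant quantum $K$-theory of every $G/P$ \cite{IKN}. A second symmetry, strange duality, was found by Postnikov \cite{Po} for Grassmannians, and by Chaput, Manivel and Perrin \cite{CMP1} for all cominuscule varieties. Our aim is to determine all the symmetries.

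Three flag varieties are homogeneous under a larger group: $C_n/P_1=\mathbb P^{2n-1}$, $B_n/P_n=D_{n+1}/P_{n+1}$ and $G_2/P_1=B_3/P_1$. \emph{In these cases we take $G$ to be the larger group.} Let
\[
\B=\{q^d\sigma_w:\ d\in H_2(X,\mathbb Z),\ w\in W/W_P\}
\]
be the Schubert basis of quantum cohomology with the $q$'s inverted. As in \cite{Be}, the marked points on $\mathbb P^1$ are fixed. Put
\[
\langle q^{d_1}\sigma_{w_1},\dots,q^{d_s}\sigma_{w_s}\rangle=\langle\sigma_{w_1},\dots,\sigma_{w_s}\rangle_{-d_1-\dots-d_s}.
\]
This is the coefficient of the point class $\pt$ in the quantum product.

\begin{defi}
Let $s\ge3$. A \emph{transformation formula} is a tuple of permutations $f_1,\dots,f_s$ of $\B$ for which there are nonzero constants $\kappa_i(y)$ with
\[
\langle f_1(y_1),\dots,f_s(y_s)\rangle=\kappa_1(y_1)\cdots\kappa_s(y_s)\langle y_1,\dots,y_s\rangle\qquad\text{for all }y_i\in\B.
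\]
\end{defi}

No compatibility with the grading or with multiplication by $q$ is assumed. The elements $q^d\sigma_{w_c}$ form a group $U$ which permutes $\B$, and (\ref{belkale}) is the formula $f_i(y)=u_iy$ with $u_i\in U$ and $u_1\cdots u_s=1$. Let $\mathcal G$ be the group of permutations of $\B$ generated by the Dynkin diagram automorphisms preserving $P$ and, if $X$ is cominuscule, by strange duality.

\begin{te}\label{main}
Permutations $f_1,\dots,f_s$ of $\B$ form a transformation formula if and only if
\[
f_i(y)=u_i\,u^{\deg y}\,g(y)
\]
for some $g\in\mathcal G$ and $u,u_1,\dots,u_s\in U$ with $u_1\cdots u_s\,u^{\dim X}g(\pt)=\pt$.
\end{te}

The factor $u^{\deg y}$ produces no new identity. It amounts to applying (\ref{belkale}) with central elements that depend on the degrees of the classes. Belkale's question therefore has a negative answer for formulas of this kind.

\begin{cl}
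If $G$ has trivial center, then every transformation formula fixes each Schubert class up to a monomial in $q$.
\end{cl}

The basic case of (\ref{belkale}) moves two classes and fixes the third. For this shape we can ignore both the degrees and the values of the invariants.

\begin{te}\label{two}
Call $(w_1,w_2,w_3)$ admissible if $\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3}\rangle_Z\neq0$ for some $Z$. Let $f_1,f_2$ be permutations of $W/W_P$ such that $(f_1w_1,f_2w_2,w_3)$ is admissible exactly when $(w_1,w_2,w_3)$ is. Then $f_1=w_c$ and $f_2=w_c^{-1}$ for a central element $c$.
\end{te}

We do not classify the formulas which move all the classes and hold only after setting $q=1$. There are more of these, already for projective space.

The analogous questions for fusion rings of affine Lie algebras were settled by Fuchs \cite{Fu} and Gannon \cite{Ga}. Their type $A$ results are close to ours for Grassmannians, whose quantum cohomology is related to those fusion rings (see \cite{KS}). Their tool, the modular $S$-matrix, is not available for general $G/P$, where the ring need not even be semisimple.

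We use instead the class $\xi=q^{-\theta^\vee}\sigma_{s_\theta}$ of degree $-1$, whose multiplication rule is due to Lam and Shimozono \cite{LS}. The main work is to show that the structure constants single out $\xi$, up to $U$ and strange duality. The affine Dynkin diagram is then read off from multiplication by $\xi$.

\section{Some representation theory}

\subsection{Notation}
The simple roots $\alpha_i$, $i\in I=\{1,\dots,n\}$, and the coordinate vectors $e_i$ are as in \cite{Bo}. We count $B_2$ as $C_2$ and $D_3$ as $A_3$. Let $\theta$ be the highest root, and $\theta_J$ the highest root of a connected subdiagram $J\subset I$. Put $\hat I=I\cup\{0\}$ and $\alpha_0=\delta-\theta$. For a real affine root $\beta$, we write $\beta^\vee$ for the coroot of its finite part; it pairs to zero with $\delta$. We write $\nu\ge\nu'$ if $\nu-\nu'$ is a nonnegative combination of the $\alpha_i$, $i\in\hat I$.

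Define $a_i$ by $\sum_{i\in\hat I}a_i\alpha_i^\vee=0$ and $a_0=1$. For $i\ne j$ put
\[
\pi_{ij}=-a_j\langle\alpha_i,\alpha_j^\vee\rangle/a_i,\qquad\text{so that}\qquad\sum_{j\neq i}\pi_{ij}=2.
\]
We write $i\sim j$ if $i$ and $j$ are adjacent, that is, if $\pi_{ij}>0$. The \emph{special} nodes are $0$ and the nodes with coefficient $1$ in $\theta$. Outside type $A$ the affine diagram is a tree, and $0$ has a single neighbor, always called $k$. We have $\pi_{0k}=2$. If $n\geq2$ and $i\sim0$, then $a_i\in\{1,2\}$ and $\pi_{i0}=1/a_i$.

Let $\Sigma\ne\emptyset$ be the set of nodes of $I$ outside the Levi subgroup of $P$, and let $\lambda=\sum_{p\in\Sigma}\omega_p$. The group $H_2(X,\mathbb Z)$ is the quotient of the coroot lattice with basis $\alpha_p^\vee$, $p\in\Sigma$. Put $q_p=q^{\alpha_p^\vee}$, and let $H\subset\B$ be the group of all monomials $q^d$. The class $\sigma_w$ is that of $X^w=\overline{B^-wP/P}$, and $h_p=\sigma_{s_p}$.

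\subsection{The affine Weyl group and the basis}
For $y=q^d\sigma_w$ and $p\in\Sigma$, define the affine weight $y\omega_p=w\omega_p-\langle\omega_p,d\rangle\delta$, and put $y\lambda=\sum_py\omega_p$. The weights $y\omega_p$ determine $y$, and through them the affine Weyl group $W_{\rm aff}$ acts transitively on $\B$. For $i\in\hat I$ set
\[
\mu_i^p(y)=\frac{a_i}{a_p}\langle y\omega_p,\alpha_i^\vee\rangle,\qquad V_p(y)=\sum_{i\in\hat I}\max(\mu_i^p(y),0).
\]
Then $\sum_i\mu_i^p(y)=0$. For $y=1$ the nonzero values are $\mu_p^p=1$ and $\mu_0^p=-1$. All other values follow from
\begin{equation}\label{game}
\mu_i^p(s_iy)=-\mu_i^p(y),\qquad\mu_j^p(s_iy)=\mu_j^p(y)+\pi_{ij}\mu_i^p(y)\quad(j\ne i).
\end{equation}

Call $i$ an \emph{ascent} of $y$ if some $\mu_i^p(y)$ is positive, and a \emph{descent} if some $\mu_i^p(y)$ is negative. No node is both. For each ascent $i$ of $y$, join $y$ to $s_iy$ by an \emph{$i$-edge}. This makes $\B$ a connected directed graph $\Gamma$. Distinct descents $i$ of $y$ give elements $s_iy$ which are distinct modulo $H$.

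\subsection{The center}
The formula (\ref{belkale}) is equivalent to $\sigma_{w_c}\sigma_w=q^{x_c-w^{-1}x_c}\sigma_{w_cw}$, where $x_c$ is the minuscule coweight of $c$, or $0$ \cite{Be,CMP2}. The elements $w_c$ permute the $\alpha_i^\vee$, $i\in\hat I$, and act transitively on the special nodes. Multiplication by an element of $U$ permutes the numbers $\mu_i^p$ and the labels of the edges accordingly. An element whose only descent is $0$ lies in $H$. Hence:
\begin{quote}
$y\in U$ if and only if $y$ has a single descent, which is special. Dually, $y\in U\pt$ if and only if $y$ has a single ascent, which is special.
\end{quote}

\section{Quantum cohomology preliminaries on $G/P$}

In this section and in \S\ref{minsec} the pair $(G,P)$ is arbitrary.

\subsection{Structure constants}
Let $QH$ be the real span of $\B$, with the quantum product. A product of basis elements is nonzero and has nonnegative integer coefficients \cite{FW}. We write $[y:a]$ for the coefficient of $y\in\B$ in $a\in QH$. If it is nonzero we call $y$ a \emph{term} of $a$ and write $y\in a$. The number of terms is $|a|$. We write $a\doteq b$ if $a$ is a positive multiple of $b$. For $x,y\in\B$, we say that $y$ \emph{divides} $x$ if $x\doteq yy'$ for some $y'\in\B$.

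Put $(q^d\sigma_w)^\vee=q^{-d}\sigma_{w_0w}$. Then $[y:a]=[\pt:ay^\vee]$, and so
\begin{equation}\label{dual}
[y':ay]=[y^\vee:ay'^\vee].
\end{equation}
Define
\[
D_y(a)=[y:ay],\qquad\St(y)=\{z\in\B:D_y(z)\neq0\}.
\]
We have $D_{uy}=D_{y^\vee}=D_y$ for $u\in U$. In particular $\St(y)=\{1\}$ for $y\in U\cup U\pt$.

\subsection{Known formulas}
\emph{The Chevalley formula} \cite{FW}. We have $y'\in h_py$ if and only if $\deg y'=\deg y+1$ and $y'=s_\beta y$ for a real root $0<\beta<\delta$ with $\langle y\omega_p,\beta^\vee\rangle>0$. The coefficient is then $\langle y\omega_p,\beta^\vee\rangle$. In particular
\begin{equation}\label{mono}
y'\in h_py\ \Longrightarrow\ y\omega_r\ge y'\omega_r\text{ for all }r\in\Sigma.
\end{equation}

\emph{The theorem of Peterson and Lam--Shimozono} \cite[\S\S6, 10, 11]{LS}. Put $A_iy=s_iy$ if $i$ is a descent of $y$, and $A_iy=0$ otherwise. This defines an action of the affine nil-Coxeter algebra, which has a basis $A_v$, $v\in W_{\rm aff}$. We have $A_vy=vy$ if $\langle y\lambda,\beta^\vee\rangle<0$ for all $\beta>0$ with $v\beta<0$, and $A_vy=0$ otherwise.

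The theorem says that sending the Schubert class of the affine Grassmannian indexed by $v$ to $A_v1$ is a ring homomorphism. Here $v$ is minimal in $vW$. Thus Peterson's element $j_v$ of the nil-Coxeter algebra, which does not depend on $P$, acts on $QH$ as multiplication by $A_v1$. One has $j_{s_0}=\sum a_iA_i$. So $\xi=s_01=q^{-\theta^\vee}\sigma_{s_\theta}$ satisfies
\begin{equation}\label{xi}
\xi y=\sum_{i\text{ a descent of }y}a_i\,s_iy.
\end{equation}
Since $1\in\xi h_p$, we have $\deg\xi=-1$, and each edge of $\Gamma$ raises the degree by one. Also $1\in\xi y$ only if $y$ is one of the $h_p$. The descents of $\xi$ are neighbors of $0$, so $|\xi^2|\le2$, and $|\xi^2|=1$ outside type $A$.

\emph{Strange duality} \cite[Theorem 1.1]{CMP1}. If $X$ is cominuscule, there is a degree-reversing ring involution $\iota$ of $QH$ which permutes $\B$ up to positive scalars. It acts on $W/W_P$ through the longest element of $W_P$. In particular $\iota(h_p)\doteq\xi$.

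\subsection{Consequences}
\begin{nle}\label{basic}
\begin{enumerate}
\item If $y\neq y'$, then $\xi y$ and $\xi y'$ have at most one term in common.
\item There is a Schubert class $\sigma$ with $q_p\in h_p\sigma$. If $\Sigma=\{p\}$ and $|h_p\pt|=1$, then $a_p=1$.
\end{enumerate}
\end{nle}
\begin{proof}
(1) A common term $s_iy=s_jy'$ gives $y'\lambda-y\lambda=m\alpha_i-m'\alpha_j$ with $m,m'>0$ and $i\ne j$. This determines $i$.

(2) The curves of class $\alpha_p^\vee$ through a point are lines, and they form a family of dimension $\deg q_p-2$. They sweep out a cone of dimension $\deg q_p-1$. Take $\sigma$ to pair nontrivially with this cone. If $|h_p\pt|=1$, then by (\ref{dual}) only one $y$ has $1\in h_py$. So $\xi=q_p^{-1}\sigma$.
\end{proof}

Put $T_p=\xi h_p/a_p$ and $R_p(y,y')=[y':T_py]\,[y:T_py']$. A \emph{$p$-move} from $y$ is a pair $(b,j)$ such that $\mu_b^p(y)>0$ and $j\ne b$ is a descent of $s_by$. Its \emph{target} is $s_js_by$.

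\begin{nle}\label{move}
We have $D_y(T_p)=V_p(y)$. Distinct $p$-moves from $y$ have distinct targets, and these are terms of $T_py$ other than $y$. If $y'$ is the target of $(b,j)$, then
\[
R_p(y,y')=\mu_b^p(y)\,|\mu_j^p(s_by)|,
\]
and $j$ is the only descent $i$ of $y$ with $y'\in h_p\,s_iy$.
\end{nle}
\begin{proof}
By (\ref{xi}), $D_y(\xi h_p)=\sum a_b[s_by:h_py]$, summed over the ascents $b$. This is $a_pV_p(y)$.

We have $y'\lambda-y\lambda=m'\alpha_j-m\alpha_b$ with $m,m'>0$, so $y'$ determines $(b,j)$. By (\ref{mono}), $y'\in h_p\,s_iy$ for a descent $i$ forces $i=j$, and $s_iy\in h_py'$ for an ascent $i$ forces $i=b$. By (\ref{game}), $j$ is a descent of $y$. Also $y'=s_\beta s_jy$ for $\beta=s_j\alpha_b$. Hence
\[
[y':\xi h_py]=a_j\langle y\omega_p,\alpha_b^\vee\rangle,\qquad[y:\xi h_py']=a_b|\langle s_by\omega_p,\alpha_j^\vee\rangle|.\qedhere
\]
\end{proof}

Suppose that $X$ is not a projective space. Then the descents of $h_p$ are $p$ and $0$, so
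\[
T_p=1+z_p/a_p,\qquad\text{where }z_p=s_0h_p.
\]
The ascents of $\xi$ are $0$ and the nodes $p\in\Sigma$ with $p\not\sim0$. This and Lemma \ref{move}, applied to the move $(p,0)$ from $1$, give
\begin{equation}\label{stxi}
\begin{gathered}
\St(\xi)=\{1\}\cup\{z_p:p\not\sim0\},\qquad D_\xi(z_p)=a_p\quad(p\not\sim0),\\
[1:z_p^2]=a_p^2(1-\pi_{p0})\quad(p\in\Sigma).
\end{gathered}
\end{equation}

\begin{nle}\label{lift}
Let $p\in\Sigma$, and let $y\mapsto\bar y$ be the projection of $\B$ onto the basis for $G/P_p$. Every element $\bar z$ of that basis has a preimage $z$ such that $D_y(z^m)=D_{\bar y}(\bar z^m)$ for all $y\in\B$ and $m\ge1$.
\end{nle}
\begin{proof}
If $e$ is a regular dominant element of the coroot lattice, then $wt_{-e}$ is minimal in its coset modulo $W$. So there is a descending path from $1$ to $q^{-e}\sigma_w$ for $G/B$, and hence, by projection, for $G/P_p$. All large degrees of $G/P_p$ come from such elements $e$. Therefore, if $d$ is a large multiple of $\omega_p^\vee$ in the coroot lattice, then $\bar z=q^dA_v\bar1$ for some $v$. Put $z=q^dA_v1$, which is a basis element over $\bar z$. Then $D_y(z^m)=[q^{-md}y:j_v^my]$, and likewise for $\bar y$.

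Let $y\in H\sigma_w$, and let $\tau$ be the translation by $-mw(d)$. Its inversions $\beta$ satisfy $\langle w\omega_p,\beta^\vee\rangle<0$. So $A_\tau y=q^{-md}y$ and $A_\tau\bar y=q^{-md}\bar y$. Neither equation holds for another element $\tau'$. Indeed, $\tau^{-1}\tau'$ would lie in the reflection subgroup fixing $y$ (or $\bar y$) and would preserve its positive roots. Thus both sides equal the coefficient of $A_\tau$ in $j_v^m$.
\end{proof}

\section{The converse of the transformation formula}

\subsection{Minimal elements}\label{minsec}
Call $y\in\B$ \emph{minimal} if $V_p(y)=1$ for all $p\in\Sigma$. Since $[1:T_p]=1$, Lemma \ref{move} shows that $y$ is minimal whenever $\St(y)=\{1\}$.

Let $y=\sigma_w$ be minimal, where $w\in W$ is any representative of its coset. Put $\gamma=w\theta$, and let $\beta$ be the affine root with finite part $\gamma$ and $0<\beta<\delta$. Let $g_i\in[0,1]$ be the ratio of the coefficients of $\alpha_i$ in $\beta$ and in $\delta$. Since $\gamma$ is long, $\gamma^\vee=\sum g_ia_i\alpha_i^\vee$. So $1=\sum g_i\mu_i^p(y)\le V_p(y)=1$ for every $p$, and
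\begin{equation}\label{full}
g_i=1\text{ at every ascent of }y,\qquad g_i=0\text{ at every descent of }y.
\end{equation}
In the next two proofs we assume $\gamma>0$, replacing $y$ by $y^\vee$ if necessary. Then $\beta=\gamma$, and $0$ is not an ascent.

\begin{pr}\label{AC}
In types $A$ and $C$, every minimal element $y$ has $\St(y)=\{1\}$.
\end{pr}
\begin{proof}
Let $d>0$, and let $M$ be the variety of three-pointed stable maps of degree $d$ which send the first point to $X_w=\overline{BwP/P}$ and the second to $X^w$. It is irreducible \cite[Corollary 3.3]{BCMP}. Since $D_y(q^{-d}\sigma_v)=\int_M\mathrm{ev}_3^*\sigma_v$, it suffices to show that $\mathrm{ev}_3$ is not generically finite on $M$.

Suppose first that all coordinates of $d$ are positive. All the $a_i$ are $1$, so $d\ge\theta^\vee$. By Kleiman's transversality theorem, a general point of $M$ is a map $f:\mathbb P^1\to X$ with marked points $0,\infty,1$, such that $f(0)$ and $f(\infty)$ lie in the open cells. The tangent space of $M$ at $f$ consists of the sections of $f^*T_X$ which are tangent to these cells at $0$ and $\infty$. Regard a root vector $E\in\mathfrak g_\gamma$ as a vector field on $X$. We claim that
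\[
\zeta(t)=(1-t^{-1})\,E(f(t))
\]
is such a section. At $\infty$ this holds because $\gamma$ involves no descent, so that $E$ preserves $X^w$.

For the point $0$, let $\mathfrak n\subset\mathfrak b$ be the ideal spanned by the root spaces $\mathfrak g_\alpha$ for which $\alpha$ agrees with $\theta$ at every ascent. It contains $E$. Let $\mathfrak p_w$ be the Lie algebra of $wPw^{-1}$. It contains $\mathfrak g_\alpha$ when $\langle w\lambda,\alpha^\vee\rangle\ge0$. For a root $\alpha$ of $\mathfrak n$, the root $\delta-\alpha$ involves no ascent, so $\mathfrak n\subset\mathfrak p_w$. A negative root occurring in $[\mathfrak n,\mathfrak g]$ involves no ascent either, so $[\mathfrak n,\mathfrak g]\subset\mathfrak b+\mathfrak p_w$. Thus $E$ vanishes on the cell $BwP/P$, and its derivative there takes values in the tangent space of the cell. This proves the claim.

We have $\zeta(1)=0$. If $\mathrm{ev}_3$ were generically finite, then $\zeta$ would vanish for general $f$, and so $E$ would vanish on $\mathrm{ev}_3(M)$. But $wP$ is joined to $s_\gamma wP$ by a curve of degree $\theta^\vee\le d$. Hence $s_\gamma wP\in\mathrm{ev}_3(M)$, and $E$ does not vanish at this point.

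For arbitrary $d$, let $G/P\to G/Q$ be the projection contracting the classes $\alpha_p^\vee$ that occur in $d$. The images of $X_w$ and $X^w$ meet only at $wQ$, so all the curves lie in the fiber over $wQ$. This fiber is a product of flag varieties of types $A$ and $C$. It meets $X_w$ and $X^w$ in the opposite Schubert varieties of the $W_Q$-component of $w$. It remains to see that this component is minimal in each factor.

In type $A$, $y$ is minimal exactly when each $w\omega_p$ is the indicator vector of a cyclic interval. In type $C$, it is minimal exactly when each $w\omega_p$ is $\pm$ the indicator vector of an interval. Passing to a factor deletes coordinates, and for a type $A$ factor in type $C$ it may also reverse and negate them. So minimality is inherited.
\end{proof}

\begin{pr}\label{other}
Let $G$ be of type $B$, $D$, $E$, $F$ or $G$, and let $y\notin U\cup U\pt$ be minimal. Then $\St(y)$ contains an element $z\neq1$ satisfying one of the following.
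\begin{enumerate}
\item $[1:z^2]$ is $2$ or $3$.
\item The type is $B$ or $D$, and $z\notin z^2$. For $B_3$ and $D_4$, we have $z\in\St(\sigma_v)$ for at most a third of the $v\in W/W_P$. For the other groups, $1\notin\Sigma$.
\end{enumerate}
\end{pr}
\begin{proof}
Delete the descents from $I$, and let $J$ be the component containing the support of $\gamma$. Then $J\ne I$, since $y\notin U$. By (\ref{full}) the ascents lie in the set $F$ of nodes at which $\theta_J$ agrees with $\theta$. Since $y\notin U\pt$, the set of ascents is not a single special node. Comparing highest roots leaves two cases, up to diagram automorphisms.

\emph{Case 1: type $B$ or $D$, with $J=\{l+1,\dots,n\}$, $l\ge1$, and $F=\{l+2,\dots,n\}$.} The descents lie in $\{0,\dots,l\}$. So the coordinates of $w\lambda$ satisfy
\[
|\nu_1|\le\nu_2\le\dots\le\nu_{l+1}=\nu_{l+2}\ge\dots\ge|\nu_n|.
\]
We have $|\nu_1|<\nu_{l+1}$ because $y\notin U$. In type $D$ we also have $|\nu_n|<\nu_{l+1}$ because $y\notin U\pt$. Hence $p=\min\Sigma$ is at least $2$, and $w\omega_p=e_{l+1}+\dots+e_{l+p}$.

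The element $w_c$ attached to the node $1$ changes the sign of the first coordinate, and in type $D$ of the last as well. It fixes $w\omega_p$ and moves $\omega_p$. So for $G/P_p$ there is an element $\bar z\neq1$ of $U$ which fixes $\bar y$. It has $\bar z\notin\bar z^2$. For $B_3$ it fixes $4$ of the $12$ Schubert classes, and for $D_4$ it fixes $4$ of the $24$. Lemma \ref{lift} gives (2).

\emph{Case 2: $J=I\setminus\{l\}$, as in the table.}
\[
\begin{array}{c|ccccccc}
G&D_n\ (n\ge5)&E_6&E_6&E_7&E_7&E_8&F_4\\\hline
l&n&2&6&1&7&8&1\\
F&1,\,n-1&1,6&1,3&6,7&2&1&4
\end{array}
\]
In each column the nodes of $J$ not orthogonal to $\theta_J$ must be ascents. The node $l$ is a descent. Either $l=k$, or $l$ is special, in which case $0$ is also a descent since $y\notin U$. It follows that $\theta_J$ is the only root satisfying (\ref{full}). So $w\theta=\theta_J$ for every representative $w$, and therefore $k\in\Sigma$.

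Pass to the adjoint variety $G/P_k$, and put $T=T_k$. The element $\bar y$ has weight $\theta_J$, and none of its ascents is adjacent to one of its descents. Lemma \ref{move} gives $D_{\bar y}(T^2)\ge1+1$, while (\ref{stxi}) gives $[1:T^2]=3/2$.

The Schubert classes of $G/P_k$ are indexed by the long roots (see \cite{CP1}). The basis elements of degree zero are the elements $\eta_i$ of weight $\delta-\alpha_i$, for the long nodes $i\in\hat I$. Here $\eta_0=1$ and $\eta_k=z_k$. Formula (\ref{xi}) and the Chevalley formula give
\[
2T\eta_i=a_i\Big(2\eta_i+\sum_{j\sim i,\ j\text{ long}}\eta_j\Big).
\]
Since $\eta_k\notin\St(\bar y)$, we get $\eta_i\in\St(\bar y)$ for some $i\sim k$ with $i\neq0$.

The operator $T$ is self-adjoint for the form $[1:ab]$, and also for the form $(\eta_i,\eta_j)=a_i\delta_{ij}$. These forms agree when one argument is $\eta_0$. So they agree when one argument is $\sum_{i\sim k,\,i\ne0}\eta_i$, which is a polynomial in $T$. In types $E$ and $F$ there is only one such $i$, and $[1:\eta_i^2]=a_i=3$. In type $D$, the element $\eta_1$ lies in $U$ and does not fix $\theta_J=e_1-e_n$, so $i=3$. As $\eta_3\notin U$, we have $[1:\eta_1\eta_3]=0$, and hence $[1:\eta_3^2]=a_3=2$. Lemma \ref{lift} gives (1).
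\end{proof}

\subsection{Classes which permute the basis}
From now on the convention of the introduction is in force.

\begin{pr}\label{unit}
Let $y\in\B$. Suppose that there is a permutation $f$ of $W/W_P$ such that, for every $w$, all terms of $y\sigma_w$ lie in $H\sigma_{f(w)}$. Then $y\in U$. In particular, if $yy'\doteq1$ with $y'\in\B$, then $y\in U$.
\end{pr}
\begin{proof}
Since $f$ is injective, $\St(y)=\{1\}$, and so $y$ is minimal. By (\ref{xi}), $y$ has a single descent $j$. Suppose that $j$ is not special. This excludes type $A$.

In type $C$ we have $\mu_j^p(y)=-1$ for all $p$, and $\pi_{j,j\pm1}=1$. Since $|\xi^2|=1$, the element $s_jy$ also has a single descent. By (\ref{game}), one neighbor $i$ of $j$ has $\mu_i^p(y)=1$ for all $p$. The finite part of each $y\omega_p$ is then $\pm$ a coordinate vector. So $\Sigma=\{1\}$, which is excluded.

In the other types Proposition \ref{other} gives $y\in U\pt$. Since $\pt$ has $|\Sigma|$ descents, $\Sigma=\{p\}$. By homogeneity $|h_p\pt|=1$, so $a_p=1$ by Lemma \ref{basic}. Thus $X$ is cominuscule or $F_4/P_4$. In the first case $\pt\in U$, a contradiction. In the second case $U=H$, $\deg\pt=15$ and $\deg q=11$. The inverse of $y$ is a multiple of a basis element which also satisfies the hypothesis, and so lies in $H\pt$. This is impossible, because $11$ does not divide $30$.

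Finally, if $yy'\doteq1$, then multiplication by $y$ and its inverse both have nonnegative matrices. So $y$ permutes $\B$ up to scalars.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Taking $w_3=1$ gives $f_2(w_0w)=w_0f_1(w)$. Taking $w_1=1$ then shows that all terms of $\sigma_{f_1(1)}\sigma_w$ lie in $H\sigma_{f_1(w)}$. By Proposition \ref{unit}, $f_1=w_c$ for some $c$. Hence $f_2=w_0w_cw_0=w_c^{-1}$.
\end{proof}

\section{Reformulation}

\begin{defi}
A \emph{based automorphism} is an algebra automorphism $\phi$ of $QH$ such that $\phi(y)\doteq\ph(y)$ for a permutation $\ph$ of $\B$.
\end{defi}

Diagram automorphisms preserving $P$ are based automorphisms, and so is $\iota$. Another example is the \emph{twist} $y\mapsto u^{\deg y}y$ by an element $u\in U$ of degree $0$ or $-2$.

\begin{nle}\label{aut}
Every based automorphism satisfies $\ph(U)=U$, $\ph(\pt)\in U\pt$ and $\deg\circ\ph=\pm\deg$.
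\end{nle}
\begin{proof}
The first claim follows from Proposition \ref{unit}. Put $e=\ph(\pt)$. For each $y$ there is exactly one $y'$ with $e\in yy'$, and then $e^\vee y\doteq y'^\vee$. The map $y\mapsto y'$ is an involution, so $y'=\pt$ occurs. Hence $e^\vee\in U$, that is, $e\in U\pt$. Finally, $\deg\circ\ph$ increases by $-\deg\ph(\xi)$ along every edge of $\Gamma$. So it is an integer multiple of $\deg$, and it is surjective.
\end{proof}

\begin{pr}\label{reform}
Every transformation formula has the form $f_i(y)=u_i\ph(y)$, where $\phi$ is a based automorphism and $u_i\in U$.
\end{pr}
\begin{proof}
Define linear maps $F_i$ by $F_i(y)=f_i(y)/|\kappa_i(y)|$, and define $F$ by $[\pt:F(a)F_s(b)]=[\pt:ab]$. All of them permute $\B$ up to positive scalars, and
\[
F_1(b_1)\cdots F_{s-1}(b_{s-1})=F(b_1\cdots b_{s-1}).
\]
For $i<s$ put $t_i=F_i^{-1}(1)$. Each $t_i$ is a positive multiple of a basis element, and $F_i(b)=F(b\prod_{j\ne i}t_j)$. Choosing $b$ with $F_i(b)=F(1)$, we see from Proposition \ref{unit} that each $t_j$ with $j\neq i$ is a multiple of an element of $U$. Since $s\ge3$, this covers every $j<s$.

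Set $\phi(b)=F(bt_1\cdots t_{s-1})$. Then $F_i(b)=\phi(bt_i^{-1})$ for $i<s$, and the displayed identity shows that $\phi$ is a based automorphism. This gives $f_i=u_i\ph$ for $i<s$. It follows that $f_s(y)=(u_1\cdots u_{s-1}\ph(y^\vee))^\vee$. Now $\ph(\pt)$ is a term of $\ph(y)\ph(y^\vee)$ and lies in $U\pt$. So $f_s=u_s\ph$ for some $u_s\in U$.
\end{proof}

\section{The based automorphisms}

\subsection{Recognizing the class $\xi$}

\begin{pr}\label{recog}
Let $\phi$ be a based automorphism, and put $x=\ph(\xi)$. Either $x\in U\xi$, or $X=G/P_p$ is cominuscule and $x\in Uh_p$.
\end{pr}
\begin{proof}
If $X$ is a projective space or a quadric, then $\xi$ and $h_p$ are the only basis elements of degree $\pm1$, and we are done. Exclude these varieties. If every node of $\Sigma$ is adjacent to $0$, then $s_\theta W_P=w_0W_P$. So $\xi\in H\pt$, and Lemma \ref{aut} applies. We may therefore assume $\St(\xi)\neq\{1\}$.

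Call a node $p\in I$ a \emph{quadric node} if $p\not\sim0$ and all neighbors of $p$ are neighbors of $0$. The quadric nodes are the node $1$ in types $B$ and $D$, the node $2$ of $A_3$ and $C_2$, the node $3$ of $B_3$, the nodes $3$ and $4$ of $D_4$, and the node $1$ of $G_2$. For each of them $G/P_p$ is a quadric.

\medskip\noindent\emph{Step 1. There are $p,p'\in\Sigma$, not adjacent to $0$, with $\phi(T_p)=T_{p'}$.}

By (\ref{stxi}), every $z\in\St(\xi)$ satisfies $[1:z^2]=D_\xi(z)^2$. This equation is unaffected by rescaling $z$. Hence
\begin{equation}\label{square}
[1:z^2]=D_x(z)^2\text{ is a nonzero square, for every }z\in\St(x).
\end{equation}

Suppose that $x$ is minimal. Since $\St(x)\neq\{1\}$, Propositions \ref{AC} and \ref{other} and (\ref{square}) give an element $z=\ph(z_r)$, with $r\not\sim0$, as in Proposition \ref{other}(2). Then $z_r\notin z_r^2$, that is, $V_r(z_r)=1$. By (\ref{game}) we have $V_r(z_r)=3-\pi_{rk}$, so $r$ is a quadric node. The group must then be $B_3$ or $D_4$, and $V_r>1$ on four of the eight weights in $W\omega_r$. So $z_r\in\St(\sigma_v)$ for half of the $v$.

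But $\ph$ preserves this proportion. Indeed, the set $\{y:z\in\St(y)\}$ is $U$-stable, and $H$ and $\ph(H)$ act freely on $\B$. Its densities modulo $H$ and modulo $\ph(H)$ therefore both equal its density modulo $H\cap\ph(H)$. This contradicts Proposition \ref{other}(2).

So $x$ is not minimal, and $z_{p'}\in\St(x)$ for some $p'$. Then $z_{p'}=\ph(z_p)$ for some $p\not\sim0$. If $p'\sim0$, then $[1:z_{p'}^2]$ is $0$ or $2$ by (\ref{stxi}), against (\ref{square}). So $p'\not\sim0$. Comparing $[1:z_p^2]$ and $[1:z_{p'}^2]$ gives $\phi(z_p/a_p)=z_{p'}/a_{p'}$, as required. Note that any $p'$ with $z_{p'}\in\St(x)$ may be used.

From now on we omit the index $p'$ from $h$, $z$, $T$, $\mu_i$, $V$ and $R$, and a move means a $p'$-move. Put $x'=\ph(h_p)$. Then
\[
xx'\doteq T,\qquad V(x)=V_p(\xi)=2,\qquad V(x')=V_p(h_p)=2.
\]

\medskip\noindent\emph{Step 2. If $\xi$ divides $x$, then $x\in U\xi$.}

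Write $x\doteq\xi y$. Since $\B/U$ is finite, $\ph^N(\xi)=u\xi$ for some $N\ge1$ and $u\in U$. Every term $t$ of $u^{-1}y\,\phi(y)\cdots\phi^{N-1}(y)$ then satisfies $t\xi\doteq\xi$. So $t$ lies in $\St(\xi)$ and has a single descent. By (\ref{game}), an element $z_r\in\St(\xi)$ has a single descent only if $r$ is a quadric node and $\Sigma=\{r\}$. We have excluded this case. So $t=1$, and $y\in U$ by Proposition \ref{unit}.

\emph{Assume from now on that $\xi$ does not divide $x$.}

\medskip\noindent\emph{Step 3. The class $h$ divides $x$. Outside type $A$, $p$ is not a quadric node.}

By our assumption, every $b$ with $\mu_b(x)>0$ begins a move from $x$. The terms of $T_p\xi$ are $\xi$ and the elements $s_jz_p$, where $j\sim0$ is a descent of $z_p$. So $|Tx|\le3$ in type $A$, and $|Tx|\le2$ in the other types. In type $A$ all $\mu_i$ lie in $\{0,\pm1\}$, and $V(x)=2$. Hence there are exactly two moves from $x$ in type $A$, and exactly one otherwise. Their targets and $x$ are all the terms of $Tx$.

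If a descent $i$ of $x$ is not the second entry of a move, then $h\,s_ix\doteq x$ by Lemma \ref{move}. It remains to show that such a descent exists.

\emph{Type $A$.} Let the moves be $(b_1,j_1)$ and $(b_2,j_2)$, and suppose that $x$ has no other descents than $j_1,j_2$. Then $j_1$ and $j_2$ are the two nodes with $\mu_j(x)=-1$. Since $j_2$ is not a descent of $s_{b_1}x$, we have $j_2\sim b_1$. Likewise $j_1\sim b_2$.

Read the coordinates of $x\lambda$ as a cyclic word. Each of these two pairs of nodes encloses one entry, and the enclosed entries are either the two largest or the two smallest. The conditions on descents say that the word is cyclically nonincreasing once they are deleted. So the remaining entries are equal, and $\Sigma$ lies in $\{1,2\}$ or in $\{n-1,n\}$. Then $1$, respectively $n$, is not a descent of $z_p$. This gives $|T_p\xi|\le2$, a contradiction.

\emph{Other types.} Let the move be $(b,j)$, so that $\mu_b(x)=2$. Its target is $x''=\ph(\xi'')$, where $\xi''=s_kz_p$ is the target of the $p$-move $(p,k)$ from $\xi$. Put $\kappa=\pi_{pk}$. Lemma \ref{move}, (\ref{game}) and the inequality $\pi_{k0}\ge1/2$ give
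\begin{gather}
2|\mu_j(s_bx)|=R(x,x'')=R_p(\xi,\xi'')=2-\kappa,\label{R}\\
V(x'')=V_p(\xi'')=2(2-\kappa)+\max\big(0,1-\pi_{k0}(2-\kappa)\big)\le4-\tfrac32\kappa.\label{V}
\end{gather}
If $\kappa=2$, then (\ref{R}) gives $V(x'')=V(s_bx)\ge2$, against (\ref{V}). So $p$ is not a quadric node.

Suppose that $j$ is the only descent of $x$. Then $\mu_j(x)=-2$, and (\ref{R}) gives $\pi_{bj}=(2+\kappa)/4$. By (\ref{game}), $V(x'')=6-4\pi_{bj}=4-\kappa$. So (\ref{V}) forces $\kappa=0$ and $\pi_{bj}=1/2$. As $\pi_{bj}\pi_{jb}$ is a positive integer, $\pi_{jb}=2$. Thus $j$ is an end node, joined to $b$ by a simple bond, and the finite part of $x\omega_{p'}$ is a negative multiple of $\alpha_j$. Since $p'\not\sim0$, the root $\alpha_j$ is short. This happens only for $F_4$, with $j=p'=4$.

In this last case, suppose that $r\in\Sigma$ and $r\neq4$. We may assume $V_r(x)=1$, since otherwise we could have chosen $p'=r$. The image of $x$ for $G/P_r$ is then minimal. Its only descent is $4$, so it is not in $U\cup U\pt$. Proposition \ref{other} and Lemma \ref{lift} now contradict (\ref{square}). So $\Sigma=\{4\}$. The Schubert class of weight $-\alpha_4$ has degree $8$, and $\deg q=11$. Hence $\deg x\ne\pm1$, contradicting Lemma \ref{aut}.

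\medskip\noindent\emph{Step 4. We have $x\in Uh$.}

Write $x\doteq hy$, and suppose that $y\notin U$. Lemma \ref{basic}(1) holds with $x$ in place of $\xi$. If $t$ is a term of $ht_1$ and of $ht_2$, with $t_1\ne t_2$, then all terms of $yt$ are common to $xt_1$ and $xt_2$. So $|yt|=1$. In the same way, a common term $t$ of $yt_1$ and $yt_2$ has $|ht|=1$.

Since $yhx'\doteq T$, for each $t\in hx'$ the terms of $yt$ are among $1$ and $z$. They include $z$, because $y\notin U$. Now $|hz|\ge2$. Otherwise, since $V(h)=2$, we would have $Th\doteq h$, and so $Tx\doteq x$, whereas there is a move from $x$. It follows that $hx'$ has a single term $t$. Then $|yt|=2$, so $x'$ is the only $t_1$ with $t\in ht_1$.

Thus only one node $b$ has $\mu_b(x')>0$. This is impossible in type $A$, since $V(x')=2$. In the other types, $t=s_bx'$ and $\mu_j(t)=0$ for all descents $j\neq b$ of $t$. By Lemma \ref{move}, $R(x',y')=0$ for every $y'\ne x'$. But $p$ has a neighbor $l\not\sim0$, and the $p$-move $(l,0)$ from $h_p$ has $R_p=\pi_{pl}>0$. This is a contradiction.

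\medskip\noindent\emph{Step 5. Conclusion.} Write $x=uh$ with $u\in U$.

Suppose that $\Sigma=\{p\}$. Then $|h\,\pt|=|\xi\,\pt|=1$, so $a_p=1$. Outside type $A$ we also have $|h^2|=|\xi^2|=1$, so $p$ is an end node of $I$. Thus $X$ is cominuscule or $F_4/P_4$. For $F_4/P_4$ we would have $x=h$. Then $\ph(\pt)\in H\pt$ would have degree $-15$, which is impossible since $11$ does not divide $30$.

Suppose that $|\Sigma|\ge2$. The elements $t$ with $1\in ht$ are the $u\ph(h_r)$, $r\in\Sigma$, and $h\cdot u\ph(h_r)\doteq\phi(T_r)$. In particular $\xi=u\ph(h_p)$. For $r\in\Sigma\setminus\{p'\}$, let $J$ be the component of $I\setminus\{r\}$ containing $p'$, and put
\[
t_r=q^{-\theta_J^\vee}\sigma_{s_{\theta_J}}.
\]
It has the same degree as the element $\xi$ of the flag variety of type $J$ which is a fiber of a projection $G/P\to G/Q$. So $\deg t_r=-1$, and $1\in ht_r$ by the Chevalley formula. The $t_r$ are distinct from each other and from $\xi$. Hence $t_r=u\ph(h_{r'})$ for a bijection $r\mapsto r'$ from $\Sigma\setminus\{p'\}$ to $\Sigma\setminus\{p\}$, and
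\[
V(t_r)=V_p(h_{r'})=1.
\]

We have $\mu_r(t_r)>0$, so $s_rt_r\in ht_r$. Also $s_rt_r\omega_r=\omega_r-\alpha_r$. Therefore $s_rt_r=\ph(z_{r'})$, and (\ref{mono}) shows that $h\notin h\,s_rt_r$. So $z_{r'}\notin\St(\xi)$, that is, $r'\sim0$. Thus $p=p'$, and all other nodes of $\Sigma$ are adjacent to $0$.

Outside type $A$ we have $r=k\notin J$, so $\mu_0(t_r)=-1$. Then $V(t_r)=1$ makes $s_{\theta_J}\omega_p$ dominant, which is false. In type $A$, say with $r=1$, we have
\[
s_{\theta_J}\omega_p=e_1+e_3+\dots+e_p+e_{n+1},
\]
and $V(t_r)=1$ forces $p=2$. So, up to symmetry, either $\Sigma=\{1,2\}$, or $n=3$ and $\Sigma=I$. In the second case $|h^2|=3>|\xi^2|$, which is impossible. In the first case $h\lambda$ and $\xi\lambda$ have coordinates $(2,0,1,0,\dots,0)$ and $(0,1,0,\dots,0,2)$. These differ by a rotation, so $x\in Uh=U\xi$.
\end{proof}

\subsection{Recovering the Dynkin diagram}

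\begin{pr}\label{diagram}
If $\ph(\xi)=\xi$, then $\ph$ is a diagram automorphism preserving $P$, composed with a twist.
\end{pr}
\begin{proof}
The permutation $\ph$ is an automorphism of $\Gamma$ fixing $1$. So it preserves degrees and permutes the $h_p$. It therefore preserves the set $\B^+$ of terms of monomials in the $h_p$. By Lemma \ref{basic}(2), $\B^+=\{q^d\sigma_w:d\ge0\}$.

\emph{We first arrange that $\ph(H)=H$.} By the Chevalley formula, an element $y\in\B^+$ occurs in a monomial involving $h_r$ if and only if $y\omega_r\neq\omega_r$. So if $|\Sigma|\ge2$, the element $\ph(q_p)\in U$ fixes some $\omega_r$. Its descent is then $0$, and it lies in $H$. The same applies to $\ph^{-1}$.

Let $\Sigma=\{p\}$, and suppose that $\ph(q)\neq q$. Then $\ph(q)=\sigma_{w_c}$ for some $c\ne1$. There is a directed path in $\Gamma$ from $1$ to $\sigma_{w_c}$, and hence one from $1$ to $q$. So $q\xi\in\B^+$, and $a_p=1$. Thus $X$ is cominuscule or of type $C$. Apart from Grassmannians and quadrics, the degrees are as follows.
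\[
\begin{array}{c|cccc}
X&C_n/P_p&D_n/P_n&E_6/P_1&E_7/P_7\\\hline
\deg q&2n+1-p&2n-2&12&18\\
\deg\sigma_{w_c}&p(2n+1-p)/2&n-1,\ \binom{n-1}2,\ \binom n2&8,\ 16&27
\end{array}
\]
This leaves five cases.
\begin{itemize}
\item On a Grassmannian other than projective space, the monoid $U\cap\B^+$ has two indecomposable elements, the full row and the full column. Their product is $q$.
\item On $D_6/P_6$, $q$ is the square of the only element of degree $5$ in $U\cap\B^+$.
\item On $C_n/P_2$ with $n\ge3$, there is exactly one directed path from $1$ to $q$. It passes through the class of weight $e_1-e_2$. There are at least two from $1$ to $\sigma_{w_c}$, through the class of weight $e_{n-1}-e_n$.
\item On a quadric of even dimension, $\sigma_{w_c}=\pt$, and exactly one of $q$ and $\pt$ is a square in $U$.
\item On a quadric of odd dimension, the twist by $q^{-1}\pt$ fixes $\xi$ and exchanges $q$ and $\pt$.
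\end{itemize}
The first four cases contradict $\ph(q)=\sigma_{w_c}$. In the last we compose $\phi$ with the twist.

\emph{We now show that $\ph$ permutes the labels of the edges.} Since $\ph$ preserves $H$ and $\B^+$, it permutes the $q_p$ and permutes the Schubert classes. The $0$-edges are those along which the power of $q$ changes, so they are preserved. For a special node $j$, the $j$-edges are the translates of the $0$-edges by an element of $U$. So $\ph$ maps them onto the $j^*$-edges, for some special node $j^*$.

Put $m_i(y)=\sum_p\mu_i^p(y)$. For an $i$-edge from $y$ to $y'$,
\[
m_i(y)=-m_i(y')=\sum_{p\in\Sigma}\frac{[y':h_py]\,[y:\xi y']}{[1:\xi h_p]},
\]
and the right side is preserved by $\ph$. So if $\ph$ maps the $j$-edges onto the $j^*$-edges, then $m_{j^*}\circ\ph=m_j$. If moreover an $i$-edge with $i\neq j$ goes to an $i'$-edge, then (\ref{game}) gives $\pi_{i'j^*}=\pi_{ij}$.

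This determines $i'=i^*$ from $i$, by induction on the distance from the set of special nodes. Indeed, a node $j$ has at most one neighbor at a greater distance, with one exception. In $E_8$ the node $4$ has two, and they are distinguished by $\pi_{24}=2$ and $\pi_{34}=3/2$.

The permutation $i\mapsto i^*$ fixes $0$ and preserves all the $\pi_{ij}$. So it is an automorphism of the affine Coxeter diagram fixing $0$, and hence a Dynkin diagram automorphism. It preserves $\Sigma$, the set of ascents of $1$. It agrees with $\ph$, because $\Gamma$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a transformation formula, write $f_i=u_i\ph$ as in Proposition \ref{reform}. By Proposition \ref{recog}, after composing $\phi$ with $\iota$ if necessary, we have $\ph(\xi)=v^{-1}\xi$ with $v\in U$. By Lemma \ref{aut}, $\deg v$ is $0$ or $-2$. The twist by $v$ also sends $\xi$ to $v^{-1}\xi$, so after composing with its inverse we may apply Proposition \ref{diagram}. Hence the original permutation is $\ph(y)=u^{\deg y}g(y)$, with $u\in U$ and $g\in\mathcal G$. Applying the formula to $\langle\pt,1,\dots,1\rangle=1$ gives $u_1\cdots u_s\ph(\pt)=\pt$.

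Conversely, suppose that the permutations $f_i$ have the stated form. Then $y\mapsto u^{\deg y}g(y)$ is induced by a based automorphism $\phi$. The map $a\mapsto u_1\cdots u_s\phi(a)$ permutes $\B$ up to positive scalars and sends $\pt$ to a multiple of itself. So it multiplies the coefficient of $\pt$ by a constant. Taking $a=y_1\cdots y_s$ gives the transformation formula.
\end{proof}

\end{document}
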